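\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\heading}[1]{\bigskip\bigskip\centerline{\textsc{#1}}\nopagebreak\medskip}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}{\smallskip\noindent\textsl{Proof.}\ }
\newcommand{\qed}{\hfill$\square$}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\title{Homotopy skein modules of oriented $3$-manifolds\\ by affine monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textsc{ABSTRACT.} Kaiser's presentation of the $q$-homotopy skein module of an oriented $3$-manifold is given a short proof, in which crossing changes act as affine maps. His freeness criterion is proved independently of the presentation, by a closed formula in linking numbers and two explicit torsion elements. No classification of $3$-manifolds is used.
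\end{quote}

\heading{INTRODUCTION}

A homotopy skein module of an oriented $3$-manifold $M$ is spanned by the links in $M$. Self-crossings are ignored, and crossings of different components are resolved by a relation of Conway or Homfly type. These modules go back to Hoste and Przytycki [H-P, P], who studied $S^3$ and thickened surfaces by means of diagrams. For any $M$, the module is generated by one link for each finite collection of free homotopy classes. This leaves two questions.

\stmt{Question 1:} What are the relations among these generators?

\stmt{Question 2:} For which $M$ are there none?

\medskip
Both were answered by Kaiser [K-1]. His presentation rests on Lin's general position theory for singular links [L] and on a calculus of paths in mapping spaces. He deduces the freeness criterion by expanding and reducing the relations, and then going through the list of $3$-manifolds with abelian fundamental group. The method was later connected with string topology [K-2] and with $2$-groupoids [K-4]. We know of no shorter proof of these theorems in the literature.

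We prove the three main theorems of [K-1] in full. There are three simplifications.

\begin{enumerate}
\item A crossing change acts as an invertible affine map on one fixed module. The relations then say that a generator is a fixed point of a group. This replaces the path calculus, the relative homotopy sets and the tower of quotient modules in [K-1].
\item Components are arbitrary loops, and band sums are products of loops. There are no cusps, self-crossings or twisted bands to follow, and a dimension count takes the place of Lin's theory.
\item The freeness criterion needs neither the presentation nor two-parameter families. One state sum covers all free cases, and two short computations cover all others.
\end{enumerate}

The outline of the proof of the presentation is still Kaiser's: induct on the number of components, separate local from global obstructions as in [L, Ka-L], and carry bands along a homotopy. The computation at two double points and the torsion for non-abelian groups appear in [P] for surfaces and in [K-1] in general. Products of loops are used for smoothing in [C-S, K-2]. Two-term skein relations were interpreted as monodromy in [K-3]. Our state sum is a version, indexed by partitions, of Przytycki's dichromatic formula for $S^3$ [P, Section 3].

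\heading{1.\ STATEMENT OF THE MAIN RESULTS}

Fix a compact connected oriented $3$-manifold $M$, and put
$$R=\Z[q^{\pm1},z],\qquad \delta=z(q^{-1}-q).$$
Write $LM$ for the space of smooth loops in the interior of $M$. A \textit{link} $L$ is a finite, possibly empty, collection of such loops with disjoint images, and $|L|$ is their number. A loop may meet itself. A \textit{link homotopy} is a homotopy through links. By general position, the link homotopy classes are the same as for embedded links.

The module $\cH(M)$ is generated over $R$ by these classes, subject to
\begin{equation}
K_+=q^2K_-+qzK_0
\end{equation}
at every \textit{mixed} crossing, that is, every crossing of different components. Setting $q=1$ gives the $\Z[z]$-module $\mathcal C(M)$. Setting $z=0$ gives the $\Z[q^{\pm1}]$-module $\mathcal L(M)$.

Let $\fb(M)$ be the set of finite unordered sequences of conjugacy classes in $\pi_1(M)$. A link determines such a sequence $\omega(L)$. For each $\alpha\in\fb(M)$ choose a \textit{standard link} $K_\alpha$ with $\omega(K_\alpha)=\alpha$. We ask only the following.

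\begin{quote}
(S) Every permutation of freely homotopic components of $K_\alpha$ is realized by a link homotopy from $K_\alpha$ to itself.
\end{quote}

\noindent This holds when freely homotopic components are equally oriented parallel copies of one knot, as for the geometric standard links of [K-1]: permute the copies in a normal disc. Define
$$\sigma:R\fb(M)\longrightarrow\cH(M),\qquad \alpha\mapsto K_\alpha .$$

Let $\hat M$ be $M$ with its boundary spheres filled by balls. We call $M$ \textit{atoroidal} if every $\pi_1$-injective map of a torus to $M$ is homotopic into $\partial M$.

\stmt{Theorem 1.1.}

\noindent a) \textit{If $\pi_1(M)$ is abelian and $2b_1(M)=b_1(\partial M)$, then $\sigma$ is an isomorphism, so $\cH(M)$ is free. In every other case $\cH(M)$ has torsion.}

\noindent b) \textit{If $\pi_2(\hat M)=0$ and one of $M$, $\hat M$ is atoroidal, then $\mathcal C(M)$ is free on the standard links.}

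\medskip
For a component $f$ of $K_\alpha$, each $h\in\pi_1(LM,f)$ sweeps out a singular torus. This torus has an intersection number with the union of the other components. Let $\lambda(\alpha)\geq0$ be the greatest common divisor of these numbers, over all $f$ and $h$.

\stmt{Theorem 1.2.} \quad $\displaystyle\mathcal L(M)\cong\bigoplus_{\alpha\in\fb(M)}\Z[q^{\pm1}]/(q^{2\lambda(\alpha)}-1)$.

\medskip
To state the presentation we need paths and fusions. A \textit{generic path} $\gamma$ is a homotopy between links that is a link homotopy except at finitely many moments. At each of these, exactly two strands, of different components, pass transversally through each other, away from all other strands. Suppose the $k$-th such moment turns a crossing of sign $\eps_k$ into one of sign $-\eps_k$, and let $N_k$ be its smoothing. Put
$$\eps(\gamma)=\sum_k\eps_k,\qquad s(\gamma)=\sum_k\eps_k\,q^{2(\eps_1+\dots+\eps_{k-1})+\eps_k}N_k .$$
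Repeated use of (1) gives, in $\cH(M)$,
\begin{equation}
\gamma(0)=q^{2\eps(\gamma)}\gamma(1)+z\,s(\gamma).
\end{equation}
Every link $L$ is joined to $K_{\omega(L)}$ by a generic path, and the links $N_k$ have fewer components. Iterating (2) therefore gives $L=\sigma(E(L))$ for some $E(L)\in R\fb(M)$. In particular $\sigma$ is onto. We call $E(L)$ an \textit{expansion} of $L$. It depends on choices. We use only that it arises from $L$ by relations (1) among links with at most $|L|$ components.

Let $w$ be an arc joining two different components $f_i,f_j$ of $L$ and missing the others. The \textit{fusion} $L_w$ is obtained by replacing $f_i$ and $f_j$ with the loop $f_i\,w\,f_j\,w^{-1}$. Its link homotopy class is unchanged by any homotopy of $f_i\cup w\cup f_j$ that misses the other components, and by sliding the ends of $w$. A band sum is the fusion along the core of the band. The smoothing of a mixed crossing is the fusion along a short arc between the two strands.

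\stmt{$\Delta$-Construction.} For each pair $c$ of entries of $\alpha$, select two components of $K_\alpha$ with these classes, and paths $u,u'$ to them from the base point. For $g\in\pi_1(M)$ choose an arc that misses the other components and is homotopic to $u^{-1}gu'$ with fixed ends. Let $K^c_{\alpha,g}$ be the fusion along it, and put
$$\Delta(\alpha,c,g)=\delta\,\bigl(E(K^c_{\alpha,g})-E(K^c_{\alpha,1})\bigr).$$

\stmt{$\Theta$-Construction.} For each class $a$ in $\alpha$, select a component $f$ of $K_\alpha$ in that class. For $h\in\pi_1(LM,f)$ choose a generic path $\gamma_h$ from $K_\alpha$ to itself, in which $f$ runs through $h$ and the other components stay fixed. Expanding each link in $s(\gamma_h)$, put
$$\Theta(\alpha,a,h)=(q^{2\eps(\gamma_h)}-1)\,\alpha+z\,E(s(\gamma_h)).$$

\stmt{Theorem 1.3.} \textit{However these choices are made, the elements $\Delta(\alpha,c,g)$ and $\Theta(\alpha,a,h)$ generate the kernel of $\sigma$.}

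\medskip
The three theorems are numbered as in [K-1]. Section 2 contains the dimension count. In section 3 we construct the monodromy and prove an extension principle, which gives theorem 1.3 in section 4. Theorems 1.1 and 1.2 are proved in section 5.

\heading{2.\ GENERIC FAMILIES OF LOOPS}

We use the multijet transversality theorem [G-G, Theorem II.4.13]. It says that, given finitely many submanifolds of multijet bundles, any smooth map can be approximated by one whose jets at tuples of distinct points are transverse to them.

\stmt{Lemma 2.1.} \textit{Let $F_p$, $p\in\mathbb R^2$, be a smooth family of $r$-tuples of loops. After an arbitrarily small perturbation, the set $W$ of parameters for which $F_p$ is not a link is a properly immersed curve, whose only singularities are transverse double points. Each branch of $W$ through $p$ corresponds to one mixed double point of $F_p$, and crossing the branch transversally changes that crossing.}

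\pf A \textit{coincidence} is a triple $(p,x,y)$ with $F_p(x)=F_p(y)$, where $x$ lies on the $i$-th circle, $y$ on the $j$-th, and $i<j$. Perturb $F$ so that each of the following conditions is met transversally.

\begin{center}
\begin{tabular}{lcc}
condition & variables & codimension\\ \hline
a coincidence & 4 & 3\\
a coincidence with dependent tangent vectors & 4 & $\geq5$\\
a coincidence with a third strand through it & 5 & 6\\
two coincidences over the same $p$ & 6 & 6\\
three coincidences over the same $p$ & 8 & 9
\end{tabular}
\end{center}

\noindent The second, third and fifth conditions then never occur. The coincidences form a curve, which projects properly to $\mathbb R^2$ with image $W$. A vector in the kernel of this projection would give a dependence between the tangent vectors of the two strands, so the projection is an immersion. Transversality in the fourth row says that its branches meet transversally. Finally, a direction in $\mathbb R^2$ is transverse to a branch exactly when the relative velocity of the two strands is independent of their tangent vectors. \qed

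\medskip
The same count with one parameter makes any homotopy between links generic, with its ends fixed. It applies equally to homotopies of a link with some arcs attached.

\heading{3.\ THE AFFINE MONODROMY}

Let $Q$ be an $R$-module. A \textit{skein function of level $n$} is a $Q$-valued link homotopy invariant $\rho$ of links with at most $n$ components that satisfies (1) whenever $|K_\pm|\leq n$. We extend $\rho$ linearly.

Suppose $\rho$ has level $r-1$. A generic path $\gamma$ of $r$-component links defines an affine map
$$A_\gamma:Q\to Q,\qquad A_\gamma(v)=q^{2\eps(\gamma)}v+z\,\rho(s(\gamma)).$$
It is the product, from left to right, of the maps $v\mapsto q^2v+qz\rho(N_k)$ raised to the powers $\eps_k$. Hence $A_{\gamma\gamma'}=A_\gamma A_{\gamma'}$ and $A_{\gamma^{-1}}=A_\gamma^{-1}$, and $A_\gamma$ is the identity for a link homotopy. An extension of $\rho$ to $r$-component links is a skein function of level $r$ if and only if
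\begin{equation}
\rho(\gamma(0))=A_\gamma\bigl(\rho(\gamma(1))\bigr)\quad\text{for all generic paths }\gamma .
\end{equation}

Consider $r$ loops $K_{**}$ with exactly two mixed double points, and denote their resolutions by $K_{+-}$, $K_{0+}$ and so on. Let $\gamma'$ and $\gamma''$ be the two paths from $K_{++}$ to $K_{--}$, through $K_{-+}$ and $K_{+-}$ respectively.

\stmt{Lemma 3.1.} \textit{If the two double points join different pairs of components, then $A_{\gamma'}=A_{\gamma''}$. If they join the same pair, then $A_{\gamma'}-A_{\gamma''}$ is the constant $q^2\delta\,(\rho(K_{0+})-\rho(K_{+0}))$.}

\pf By definition, $A_{\gamma'}-A_{\gamma''}$ is the constant
$$qz\,\Bigl[\bigl(\rho(K_{0+})-q^2\rho(K_{0-})\bigr)-\bigl(\rho(K_{+0})-q^2\rho(K_{-0})\bigr)\Bigr].$$
In the first case, either crossing is still mixed after the other is smoothed. So both inner brackets equal $qz\rho(K_{00})$. In the second case it becomes a self-crossing, so $K_{0+}=K_{0-}$ and $K_{+0}=K_{-0}$. Now use $qz(1-q^2)=q^2\delta$. \qed

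\medskip
In the second case, $K_{0+}$ and $K_{+0}$ are two fusions of the same pair of components of $K_{++}$. Call a link $L$ \textit{balanced} (for $\rho$) if $\delta\rho(L_w)=\delta\rho(L_{w'})$ whenever $w$ and $w'$ join the same pair of components.

\stmt{Lemma 3.2.} \textit{For a skein function of level $n$, every link with at most $n$ components is balanced.}

\pf Let $w,w'$ run from $f_i$ to $f_j$. Push two fingers of $f_i$ along these arcs until they touch $f_j$. After a perturbation we obtain $K_{**}$ as above. All this happens away from the other components, so $K_{0+}=L_w$ and $K_{+0}=L_{w'}$ up to link homotopy. By (3), both $A_{\gamma'}$ and $A_{\gamma''}$ send $\rho(K_{--})$ to $\rho(K_{++})$. So the constant in 3.1 is zero. \qed

\stmt{Lemma 3.3.} \textit{Let $\rho$ have level $r-1$, and assume}
\begin{equation}
\delta\rho(K^c_{\alpha,g})=\delta\rho(K^c_{\alpha,1})\quad\textit{for all $\alpha$ of length $r$ and all $c,g$.}\tag{$\Delta$}
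\end{equation}
\textit{Then every link with $r$ components is balanced.}

\pf Let $w,w'$ join the components $f_i,f_j$ of $L$. After sliding, we may assume that they have the same ends. Put $D=\delta\,(\rho(L_w)-\rho(L_{w'}))$.

Homotope $L$ to $K_\alpha$, where $\alpha=\omega(L)$, so that $f_i,f_j$ go to the selected pair of components, and drag the arcs along. Then homotope the arcs to those defining $K^c_{\alpha,g}$ and $K^c_{\alpha,g'}$, for suitable $g,g'$. At the end $D=0$, by $(\Delta)$. Make this homotopy of $L\cup w\cup w'$ generic. The classes of $L_w$ and $L_{w'}$ can change only when a component $f_k$ with $k\neq i,j$ is crossed. There are two cases.

\smallskip
\textit{$f_k$ crosses another component.} Both fusions undergo the same mixed crossing change. So $D_+=q^2D_-+qzD_0$, where $D_0$ is formed from the smoothing of $L$. This smoothing has $r-1$ components, and $w,w'$ still join two different ones. Hence $D_0=0$ by 3.2.

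\smallskip
\textit{$f_k$ crosses an arc, say $w$.} The fused loop runs along $w$ once in each direction. So $L_w$ passes from a link $N_{+-}$ to $N_{-+}$ by two opposite crossing changes between the same two components. By (1),
$$\rho(N_{+-})-\rho(N_{-+})=qz\,\bigl(\rho(N_{0-})-\rho(N_{-0})\bigr).$$
Here $N_{0-}$ and $N_{-0}$ are fusions of the same pair of components of $N_{--}$, which has $r-1$ components. By 3.2, $\delta$ annihilates the right side. Hence $D$ is unchanged.

\smallskip
Thus $D$ is only ever multiplied by units, and so it was zero at the start. \qed

\stmt{Proposition 3.4.} \textit{Let $\rho$ have level $r-1$ and satisfy $(\Delta)$.}

\noindent a) \textit{$A_\gamma$ depends only on the homotopy class of $\gamma$ in $(LM)^r$, with fixed ends.}

\noindent b) \textit{Suppose that elements $v_\alpha\in Q$ are given for all $\alpha$ of length $r$, and that}
\begin{equation}
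A_{\gamma_h}(v_\alpha)=v_\alpha\quad\textit{for all loops $\gamma_h$ of the $\Theta$-construction at $K_\alpha$.}\tag{$\Theta$}
\end{equation}
\textit{Then $\rho$ extends to a skein function of level $r$ with $\rho(K_\alpha)=v_\alpha$.}

\pf a) Let $\gamma$ be a null-homotopic generic loop. Extend it to a family over $\mathbb R^2$, with $\gamma$ on the unit circle, and apply 2.1. A small perturbation does not change the signs or smoothings along $\gamma$.

Along an arc of $W$ without double points, the smoothing varies by a link homotopy. So crossing such an arc and crossing back contributes the identity. Therefore, as we shrink the unit circle to its base point, $A_\gamma$ can change only at a double point of $W$. It does not change there either, by 3.1 and 3.3. Hence $A_\gamma$ is the identity.

\smallskip
b) By a), the group
$$\pi_1\bigl((LM)^r,K_\alpha\bigr)=\prod_{i=1}^r\pi_1(LM,f_i)$$
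acts on $Q$. By $(\Theta)$, the factors belonging to the selected components fix $v_\alpha$. Every other factor is obtained from one of these by conjugating with a link homotopy from (S) and renumbering the components. Neither operation changes $A$. So the whole group fixes $v_\alpha$.

For a link $L$ with $\omega(L)=\alpha$, choose a generic path $\gamma$ from $L$ to $K_\alpha$ and set
$$\rho(L)=A_\gamma(v_\alpha).$$
By (S), two such paths can be prolonged by link homotopies so that they match the components of $L$ and $K_\alpha$ in the same way. They then differ by a loop at $K_\alpha$, so they give the same value. Condition (3) follows from $A_{\gamma\gamma'}=A_\gamma A_{\gamma'}$. \qed

\heading{4.\ PROOF OF THEOREM 1.3}

Let $U\subset R\fb(M)$ be the submodule generated by the elements $\Delta$ and $\Theta$. The tautological map from links to $\cH(M)$ is a skein function of every level. So $\sigma$ annihilates each $\Delta$ by 3.2, and each $\Theta$ by (2). Thus $U\subset\ker\sigma$.

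For the converse, take $Q=R\fb(M)/U$ and $v_\alpha=\alpha$. We construct skein functions of all levels with $\rho(K_\alpha)=\alpha$, starting from the empty function of level $-1$. Suppose level $r-1$ has been reached. Then $\rho(N)=E(N)$ in $Q$ for every link $N$ with fewer than $r$ components and every expansion of it. Hence, for $\alpha$ of length $r$, we have in $Q$
\begin{align*}
\delta\rho(K^c_{\alpha,g})-\delta\rho(K^c_{\alpha,1})&=\Delta(\alpha,c,g)=0,\\
A_{\gamma_h}(\alpha)-\alpha&=\Theta(\alpha,a,h)=0 .
\end{align*}
By 3.4, $\rho$ extends to level $r$. In the end we obtain a homomorphism $\rho:\cH(M)\to Q$ for which $\rho\sigma$ is the quotient map. So $\ker\sigma\subset U$. \qed

\stmt{Remark.} It suffices to let $h$ run through generators of $\pi_1(LM,f)$, because the stabilizer of $v_\alpha$ is a subgroup. It also suffices to take one $g$ from each double coset of the cyclic groups generated by the two based components, because sliding the ends of an arc does not change the fusion.

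\heading{5.\ PROOFS OF THEOREM 1.1 AND THEOREM 1.2}

\noindent\textbf{Proof of 1.2.} Set $z=0$ in 1.3. Each $\Delta$ vanishes, and each $\Theta$ becomes $(q^{2\eps(\gamma_h)}-1)\alpha$. Up to sign, $\eps(\gamma_h)$ is the intersection number of the torus $h$ with the other components. The elements $q^{2m}-1$, for $m$ in a set of integers with greatest common divisor $\lambda$, generate the ideal $(q^{2\lambda}-1)$. \qed

\stmt{Proof of 1.1 b).} We work in $\hat M$, which has the same fundamental group as $M$. Take $Q=\Z[z]\fb(M)$ with $q$ acting as $1$, and $v_\alpha=\alpha$. It suffices to verify the hypotheses of 3.4 at each level, since the resulting $\rho$ restricts to a left inverse of the surjection $\Z[z]\fb(M)\to\mathcal C(M)$. Condition $(\Delta)$ holds because $\delta Q=0$. So $h\mapsto A_{\gamma_h}$ is a homomorphism from $\pi_1(L\hat M,f)$ to the group of translations of $Q$. We show that it is trivial.

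Suppose $\pi_1(\hat M)$ is finite. The fibration $\Omega\hat M\to L\hat M\to\hat M$ and $\pi_2(\hat M)=0$ show that $\pi_1(L\hat M,f)$ is finite as well. As $Q$ is torsion-free, the homomorphism is trivial.

Suppose $\pi_1(\hat M)$ is infinite. The universal cover is a non-compact $3$-manifold with $\pi_1=\pi_2=0$, hence contractible. So $\pi_1(\hat M)$ is torsion-free [H-1, Proposition 2.45]. If the torus $h$ is $\pi_1$-injective, it is homotopic into $\partial M$ or $\partial\hat M$ by hypothesis. If not, its group has cyclic image, so by asphericity it is homotopic to a map through a circle. Either way, it can be homotoped off $K_\alpha$. Then $\gamma_h$ is freely homotopic to a loop of links, and by 3.4 a) the map $A_{\gamma_h}$ is conjugate to the identity. \qed

\medskip
The proof of 1.1 a) uses only 3.1 and 3.2 from the preceding sections. By duality, the image of $H_1(\partial M;\Q)$ in $H_1(M;\Q)$ has dimension $\frac12b_1(\partial M)$ [H-2, Lemma 3.5]. So the condition $2b_1(M)=b_1(\partial M)$ says that
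\begin{equation}
H_1(\partial M;\Q)\longrightarrow H_1(M;\Q)\quad\text{is onto.}
\end{equation}

\stmt{Proof of 1.1 a), the free case.} Assume that $\pi_1(M)$ is abelian and that (4) holds. Fix curves in $\partial M$ that form a basis of $H_1(M;\Q)$. Let $x,y$ be disjoint $1$-cycles in the interior. Choose a rational $2$-chain $S$ whose boundary is $x$ minus a combination of the fixed curves, and put $\ell(x,y)=S\cdot y\in\Q$.

Two choices of $S$ differ by a $2$-cycle. Its intersection number with $y$ is zero, because $y$ is rationally homologous into $\partial M$. So $\ell$ is well defined. It is additive in both arguments and invariant under homotopies that keep them disjoint. Changing a crossing of $x$ with $y$ from negative to positive raises both $\ell(x,y)$ and $\ell(y,x)$ by $1$.

Let $P$ be a partition of the set of components of a link $L$ into $|P|$ blocks, and regard each block as a $1$-cycle. Since $\pi_1(M)=H_1(M)$, the homology classes of the blocks form an element $\langle P\rangle\in\fb(M)$. Let $e(P)$ be the sum of $\ell(B,B')$ over all ordered pairs of distinct blocks. Define
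\begin{equation}
V(L)=\sum_P\Bigl(\frac{z}{q^{-1}-q}\Bigr)^{|L|-|P|}q^{e(P)}\,\langle P\rangle .
\end{equation}
The coefficients lie in the field obtained from $\Q(z)$ by adjoining all rational powers of $q$. Clearly $V$ is a link homotopy invariant.

Consider $V(K_+)-q^2V(K_-)$ at a mixed crossing. If $P$ separates the two crossing components, then $e(P)$ is larger by $2$ for $K_+$, and the two terms cancel. The remaining partitions are those of $K_0$. For these, $e(P)$ and $\langle P\rangle$ are the same for all three links, so they contribute
$$(1-q^2)\,\frac{z}{q^{-1}-q}\,V(K_0)=qz\,V(K_0).$$
Thus $V$ is defined on $\cH(M)$. By (5), $V(K_\alpha)$ is a power of $q$ times $\alpha$, plus a combination of shorter sequences. So the $K_\alpha$ are linearly independent, and $\sigma$ is an isomorphism. \qed

\stmt{Proof of 1.1 a), the torsion cases.} First suppose that $a,g\in\pi_1(M)$ do not commute. A two-component link with classes $a,a^{-1}$ has fusions $L_w$ and $L_{w'}$ in the classes $1$ and $aga^{-1}g^{-1}$. By 3.2, $\delta(L_w-L_{w'})=0$. The difference $L_w-L_{w'}$ is non-zero, as is seen from the map $\cH(M)\to\Z\fb(M)$ given by $q\mapsto1$, $z\mapsto0$, $L\mapsto\omega(L)$.

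Now suppose that $\pi_1(M)$ is abelian and that (4) fails. By duality, some $b\in\pi_1(M)$ has non-zero intersection number with a singular closed oriented surface. The circles that split this surface into a connected sum of tori map to commutators, so they are null-homotopic. Compress along them, and recall that a sphere is the degree one image of a torus. We find a singular torus with intersection number $n\neq0$ with $b$.

View this torus as a self-homotopy of a loop, of class $a$ say, and traverse each loop of the homotopy twice. We obtain a generic loop $\gamma$ at a two-component link $K$ with classes $a^2,b^2$, and $\eps(\gamma)=\pm4n$. Reversing $\gamma$ if necessary, we have $m=\eps(\gamma)>0$.

Since $\pi_1(M)$ is abelian, every smoothing of a link with these two classes is the same knot $\kappa$, up to homotopy. So $A_\gamma=A^m$ on $\cH(M)$, where $A(v)=q^2v+qz\kappa$. Therefore
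$$0=A^m(K)-K=(1+q^2+\dots+q^{2m-2})\,\bigl(A(K)-K\bigr).$$

It remains to show that $A(K)-K\neq0$. A link of two components, both null-homologous mod $2$, has a linking number $\mathrm{lk}\in\Z/2$. Send such a link to $(-1)^{\mathrm{lk}}$ and all other links to $0$. This respects (1) for $q=\sqrt{-1}$ and $z=0$. It sends $A(K)-K=(q^2-1)K+qz\kappa$ to $\pm2$. So $\cH(M)$ has torsion. \qed

\heading{REFERENCES}

\begin{itemize}
\item[{[C-S]}] \textsc{M.\ Chas, D.\ Sullivan}. \textsl{String topology}. arXiv:math/9911159
\item[{[G-G]}] \textsc{M.\ Golubitsky, V.\ Guillemin}. \textsl{Stable mappings and their singularities}. Graduate Texts in Math.\ 14, Springer, 1973
\item[{[H-1]}] \textsc{A.\ Hatcher}. \textsl{Algebraic topology}. Cambridge University Press, 2002
\item[{[H-2]}] \textsc{A.\ Hatcher}. \textsl{Notes on basic $3$-manifold topology}. Lecture notes, Cornell University
\item[{[H-P]}] \textsc{J.\ Hoste, J.\ Przytycki}. \textsl{Homotopy skein modules of orientable $3$-manifolds}. Math.\ Proc.\ Cambridge Philos.\ Soc.\ 108, 1990, 475--488
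\item[{[K-1]}] \textsc{U.\ Kaiser}. \textsl{Presentations of homotopy skein modules of oriented $3$-manifolds}. J.\ Knot Theory Ramifications 10, 2001; arXiv:math/0007031
\item[{[K-2]}] \textsc{U.\ Kaiser}. \textsl{Deformation of string topology into homotopy skein modules}. Algebr.\ Geom.\ Topol.\ 3, 2003, 1005--1035
\item[{[K-3]}] \textsc{U.\ Kaiser}. \textsl{Quantum deformations of fundamental groups of oriented $3$-manifolds}. Trans.\ Amer.\ Math.\ Soc.\ 356, 2004, 3869--3880
\item[{[K-4]}] \textsc{U.\ Kaiser}. \textsl{HOMFLYPT skein theory, string topology and $2$-categories}. arXiv:2005.00494
\item[{[Ka-L]}] \textsc{E.\ Kalfagianni, X.\ S.\ Lin}. \textsl{The HOMFLY polynomial for links in rational homology $3$-spheres}. Topology 38, 1999, 95--115
\item[{[L]}] \textsc{X.\ S.\ Lin}. \textsl{Finite type link invariants of $3$-manifolds}. Topology 33, 1994, 45--71
\item[{[P]}] \textsc{J.\ Przytycki}. \textsl{Homotopy and $q$-homotopy skein modules of $3$-manifolds: an example in Algebra Situs}. arXiv:math/0402304
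\end{itemize}

\end{document}
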